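# A short proof of the stability of planar rarefaction waves for the full Euler–Vlasov–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li, D. Wang and T. Wang recently proved that weak planar rarefaction waves are stable for the three-dimensional Euler–Vlasov–Fokker–Planck system with momentum and energy exchange. We give a short proof, including local existence, uniqueness and positivity. We treat gas and particles as one relaxation system and linearize at one constant state. Three energy estimates then suffice. We also improve the term $\varepsilon^{1/8}$ in their bound to $\varepsilon$, where $\varepsilon$ is the wave strength.

## 1. Introduction

Let $\Omega=\mathbb R\times\mathbb T^2$, $E=\frac32\theta+\frac12|u|^2$, and
$$
\mathcal L_{u,\theta}f=\operatorname{div}_v\big((v-u)f+\theta\nabla_vf\big),\qquad
M_{n,u,\theta}=\frac{n}{(2\pi\theta)^{3/2}}\,e^{-|v-u|^2/2\theta}.
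$$
For $x\in\Omega$ and $v\in\mathbb R^3$ we consider
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla(\rho\theta)=\rho\textstyle\int(v-u)f\,dv,\\
&(\rho E)_t+\operatorname{div}(\rho uE+\rho\theta u)=\rho\textstyle\int\big((v-u)\cdot v-3\theta\big)f\,dv,\\
&f_t+v\cdot\nabla f=\rho\,\mathcal L_{u,\theta}f .
\end{aligned}\tag{1}
$$

The end states $(\rho_\pm,n_\pm,u_\pm,\theta_\pm)$ have positive densities, satisfy $0<\theta_-<\theta_+$, and lie on the 3-rarefaction curve
$$
\frac{\rho}{\rho_+}=\frac n{n_+}=\Big(\frac{\theta}{\theta_+}\Big)^{3/2},\qquad
u=\big(u_{1+}+\sqrt{15\theta}-\sqrt{15\theta_+},\,0,\,0\big).\tag{2}
$$
Let $\varepsilon$ be the Euclidean distance between them. Put $B_\pm=u_{1\pm}+\sqrt{5\theta_\pm/3}$ and solve
$$
B_t+B\,\partial_1B=0,\qquad B(0,x_1)=\tfrac12(B_++B_-)+\tfrac12(B_+-B_-)\tanh x_1 .
$$
The smooth wave $(\bar\rho,\bar n,\bar u,\bar\theta)(t,x_1)$ is the point of (2) at which $\bar u_1+\sqrt{5\bar\theta/3}=B(1+t,x_1)$. Write $\bar M=M_{\bar n,\bar u,\bar\theta}$.

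Fix a weight $\mu=M_{1,u_*,\theta_*}$ with $|u_*-u_+|+|\theta_*-\theta_+|\le C_*\varepsilon$. Giving $\mu$ another mass would only rescale the norms. Set $X=L^2(\mathbb R^3,\mu^{-1}dv)$ and
$$
\mathcal I(t)=\|(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)(t)\|^2_{H^3(\Omega)}+\|(f-\bar M)(t)\|^2_{H^3(\Omega;X)} .
$$

**Theorem.** *There are $\varepsilon_0,C>0$ with the following property. If $f_0\ge0$ and $\mathcal I(0)+\varepsilon\le\varepsilon_0$, then (1) has a unique global solution with*
$$
(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)\in C([0,\infty);H^3(\Omega)),\qquad f-\bar M\in C([0,\infty);H^3(\Omega;X)).
$$
*It is a strong solution, $f\ge0$, and*
$$
\sup_{t\ge0}\mathcal I(t)\le C\big(\mathcal I(0)+\varepsilon\big),\tag{3}
$$
$$
\lim_{t\to\infty}\Big(\|(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)(t)\|_{L^\infty(\Omega)}+\|(f-\bar M)(t)\|_{L^\infty(\Omega;X)}\Big)=0.\tag{4}
$$
*The constants depend only on $C_*$, the torus, and a compact set of states with positive densities and temperature that contains the right state.*

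### Previous results

The model with energy exchange comes from [1]. Near constant states, global solutions were obtained by Mu and Wang [14] with viscosity and heat conduction. F. Li, Ni and Xin [9] removed both, for density-independent friction. H.-L. Li, T. Wang and Y. Wang [11] proved the stability of planar rarefaction waves for the isentropic model.

The best previous result for (1) is Theorem 1.1 of H. Li, D. Wang and T. Wang [10]. It is the theorem above with $\varepsilon^{1/8}$ in place of $\varepsilon$ in (3), and theirs is the only proof I know. It decomposes $f$ around the particles' own local Maxwellian. It then inverts the solution-dependent Fokker–Planck operator, differentiates the inverse, and derives a Navier–Stokes-type system for the particles. Space and time derivatives of the components are estimated order by order.

### What is new

The new contributions are the proof and the exponent in (3). We split the whole state, gas and particles together, into the six conserved quantities of the mixture and the distance from equilibrium. The relative velocity, the temperature difference and the non-Maxwellian part of $f$ become one unknown, which the Gaussian Poincaré inequality controls. The three estimates are:

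1. an $L^2$ estimate, from the relative entropy of the mixture;
2. one symmetric energy estimate for all spatial derivatives;
3. a finite-dimensional compensating-matrix estimate.

All projections are constant. No variable operator is inverted and no viscous system is derived. The energy contains no time derivatives, so $f_0$ needs no regularity in $v$.

The individual tools are classical. The splitting follows the theory of relaxation systems [2, 17]. The smooth wave and the entropy method for it go back to [13, 8]. Subtracting the first Chapman–Enskog term of the wave is the device of [12], also used in [10, 11]. Compensating matrices are due to Shizuta and Kawashima [16]; see [7] for their kinetic form and [15] for an incompressible fluid–particle model. The formula used for them below is found in Humpherys [4], following Ellis and Pinsky.

Besides textbook inequalities and the entropy symmetrization of the Euler equations [3], we use two linear existence theorems, stated in Section 6. No result of [10] is used.

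## 2. The wave

A prime on a profile denotes $\partial_1$. On functions of $B$, the operator $\bar D=\partial_t+\bar u\cdot\nabla$ equals $-\sqrt{5\bar\theta/3}\,\partial_1$. Hence (2) gives
$$
\bar D\log\bar\rho=\bar D\log\bar n=\tfrac32\bar D\log\bar\theta=-\bar u_1',\qquad
\bar D\bar u=-\tfrac52\nabla\bar\theta,\qquad
\bar\theta'=2\sqrt{\bar\theta/15}\;\bar u_1'\ge0.\tag{5}
$$
In particular $(\bar\rho,\bar u,\bar\theta)$ solves the Euler equations without source. Put
$$
a(t)=\frac{\varepsilon}{1+\varepsilon t}.
$$

**Lemma 1.** *Let $\Phi$ be a smooth Banach-space-valued function with bounded derivatives. The $(t,x_1)$-derivatives of $\Phi(B)$ of orders $1$ to $5$ are $O(a)$ in $L^\infty(\mathbb R)$. In $L^1(\mathbb R)$, those of order $1$ are $O(\varepsilon)$ and those of orders $2$ to $5$ are $O(a)$.*

*Proof.* Let $\beta=\frac12(B_+-B_-)\le C\varepsilon$, $\lambda(z)=\beta\operatorname{sech}^2z$ and $J=1+t\lambda$. Along $x_1=z+tB(0,z)$ we have
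$$
\partial_1=J^{-1}\partial_z,\qquad B'=\lambda/J\le Ca,\qquad B''=\lambda_z/J^3.
$$
Since $|\partial_z^i\lambda|\le C\lambda$ and $|\partial_z^iJ|\le CJ$, repeated differentiation gives $|\partial_1^kB|\le C\lambda/J^3$ for $2\le k\le5$. With $s=\tanh z$,
$$
\int\frac{\lambda}{J^3}\,dx_1=\int_{-1}^1\frac{\beta\,ds}{(1+\beta t(1-s^2))^2}
\le2\int_0^1\frac{\beta\,ds}{(1+\beta t(1-s))^2}=\frac{2\beta}{1+\beta t}\le Ca.
$$
Also $\int B'\,dx_1=2\beta$. Now use $B_t=-BB'$ and the chain rule. Each term in a derivative of order at least two contains either $(B')^2$ or a factor $\partial_1^kB$ with $k\ge2$. ∎

**Normalization.** With $\ell=\sqrt{\theta_*}$, replace
$$
(t,x,v;\rho,u,\theta,f)\quad\text{by}\quad
\Big(\ell t,\ x-u_*t,\ \frac{v-u_*}\ell;\ \frac\rho\ell,\ \frac{u-u_*}\ell,\ \frac\theta{\ell^2},\ \ell^2f\Big).
$$
This preserves (1), (5), and the constancy of $\bar\rho\bar\theta^{-3/2}$, $\bar n\bar\theta^{-3/2}$, $\bar u_2$ and $\bar u_3$. It preserves Lemma 1 and all norms up to constants. We may therefore assume $u_*=0$ and $\theta_*=1$, so that $\mu$ is the standard Gaussian. Let $\rho_*,n_*$ be the normalized values of $\rho_+,n_+$.

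## 3. The structure at one constant state

### Velocity spaces

For $h=\phi\mu$ let $|h|_{X_1}^2=\int(\phi^2+|\nabla_v\phi|^2)\mu\,dv$. Let $X_{-1}$ be the dual of $X_1$ with pivot $X$. The identity
$$
\int|v|^2\phi^2\mu=\int(3\phi^2+2\phi\,v\cdot\nabla_v\phi)\mu
$$
shows that multiplication by $v_j$ is bounded from $X_1$ to $X$, hence from $X$ to $X_{-1}$. Moreover,
$$
\langle\mathcal L_{u,\theta}(\phi\mu),\varphi\mu\rangle_X=-\int\big(\theta\nabla_v\phi+((1-\theta)v-u)\phi\big)\cdot\nabla_v\varphi\;\mu\,dv .\tag{6}
$$
So $\mathcal L_{u,\theta}:X_1\to X_{-1}$ is bounded and affine in $(u,\theta)$. For $(u,\theta)$ near $(0,1)$,
$$
\langle\mathcal L_{u,\theta}h,h\rangle_X\le-c|h|_{X_1}^2+C|h|_X^2.\tag{7}
$$
The map $(n,u,\theta)\mapsto M_{n,u,\theta}\in X_1$ is smooth for $0<\theta<2$.

### One balance law

Let $b=(\rho,\rho u,\rho E)$ and $U=(b,f)$. With summation over $j$, system (1) is
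$$
U_t+\partial_jF_j(U)=Q(U),\tag{8}
$$
$$
Q(U)=\mathcal Q(b)f=\rho\Big(0,\,-\!\int\! v\,\mathcal L_{u,\theta}f,\,-\!\int\!\tfrac{|v|^2}2\mathcal L_{u,\theta}f,\ \mathcal L_{u,\theta}f\Big).
$$
Here $F_j$ consists of the Euler flux and $v_jf$. Its derivative $A_j(b)$ is block diagonal, with constant kinetic block $v_j$. Put
$$
b_*=(\rho_*,0,\tfrac32\rho_*),\qquad U_*=(b_*,n_*\mu),\qquad A_j=A_j(b_*),\qquad L=Q'(U_*).
$$

Let $\mathbb H=\mathbb R^5\times X$, $\mathbb V=\mathbb R^5\times X_1$ and $\mathbb V'=\mathbb R^5\times X_{-1}$, with norms $|\cdot|$, $|\cdot|_+$ and $|\cdot|_-$. Write $y\in\mathbb R^5$ as $(\dot\rho,\rho_*\dot u,\frac32(\dot\rho+\rho_*\dot\theta))$. The inner product $\langle\cdot,\cdot\rangle$ of $\mathbb H$ is defined by
$$
|(y,h)|^2=\frac{\dot\rho^2}{\rho_*}+\rho_*\Big(|\dot u|^2+\frac32\dot\theta^2\Big)+\frac1{n_*}|h|_X^2 .\tag{9}
$$
The gas part of (9) is the Hessian at $b_*$ of the convex Euler entropy $\mathfrak s(b)=\rho\log(\rho\theta^{-3/2})$. Since $\mathfrak s''(b)$ symmetrizes the Euler system [3], the operators
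$$
S(b)=\operatorname{diag}\big(\mathfrak s''(b_*)^{-1}\mathfrak s''(b),\,I\big)\qquad\text{and}\qquad S(b)A_j(b)
$$
are symmetric in $\mathbb H$. As $S(b_*)=I$, so is $A_j$.

Because $Q$ is linear in $f$, for $U=(b,f)$ and $U^\circ=(b^\circ,f^\circ)$ we have
$$
Q(U)-Q(U^\circ)=\Lambda(b,U^\circ)(U-U^\circ),\tag{10}
$$
where
$$
\Lambda(b,U^\circ)(y,h)=\mathcal Q(b)h+\int_0^1\big(\mathcal Q'(b^\circ+s(b-b^\circ))y\big)f^\circ\,ds .
$$
The operator $\Lambda:\mathbb V\to\mathbb V'$ depends smoothly on $(b,U^\circ)\in\mathbb R^5\times\mathbb V$ near $(b_*,U_*)$, and $\Lambda(b_*,U_*)=L$. Its gas component involves only moments of $h$, so that component is bounded on $\mathbb H$.

### Equilibria

The *equilibria* $(b,M_{n,u,\theta})$, with $u,\theta$ those of $b$, form a six-dimensional manifold on which $Q=0$. Its tangent space $\mathcal N$ at $U_*$ contains $U_*$ and consists of the vectors
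$$
\dot U=\Big(\dot\rho,\ \rho_*\dot u,\ \tfrac32(\dot\rho+\rho_*\dot\theta),\ \big(\dot n+n_*\dot u\cdot v+\tfrac12n_*\dot\theta(|v|^2-3)\big)\mu\Big).
$$
Let $P$ be the orthogonal projection onto $\mathcal N$, and $P^\perp=I-P$. Since $\mathcal N\subset\mathbb V$ has finite dimension, $P$ extends to a bounded map $\mathbb V'\to\mathbb V$.

The conserved quantities of $U$ are
$$
\rho,\qquad n=\int f,\qquad \mathfrak m=\rho u+\int vf,\qquad \mathfrak e=\rho E+\int\tfrac12|v|^2f .
$$
By (9),
$$
\langle U,\dot U\rangle=\frac{\dot\rho}{\rho_*}\rho+\frac{\dot n}{n_*}n+\dot u\cdot\mathfrak m+\dot\theta\Big(\mathfrak e-\frac32(\rho+n)\Big).
$$
So $W=PU$ is the list $(\rho,n,\mathfrak m,\mathfrak e)$ in other linear coordinates. In particular $PQ=0$.

Define the density, velocity and temperature of the mixture by
$$
R=\rho+n,\qquad \mathfrak m=R\tilde u,\qquad \mathfrak e=R\big(\tfrac32\tilde\theta+\tfrac12|\tilde u|^2\big).
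$$
For $W\in\mathcal N$ near $U_*$, let $\mathcal M(W)\in\mathbb V$ be the equilibrium with parameters $(\rho,n,\tilde u,\tilde\theta)$. Then $\mathcal M$ is smooth, $P\mathcal M(W)=W$, and $\mathcal M'(U_*)$ is the identity on $\mathcal N$.

Finally, let $\Pi$ be the orthogonal projection onto
$$
\mathbb E=\mathbb R^5\times\{\phi\mu:\ \phi\text{ a polynomial of degree}\le3\}.
$$
This finite-dimensional space contains $\mathcal N$ and each $A_j\mathcal N$. For $|\omega|=1$ put $A_\omega=\omega_j\Pi A_j|_{\mathbb E}$.

**Lemma 2.**

(a) *$\langle LG,G\rangle\le-c|P^\perp G|_+^2$ for all $G\in\mathbb V$.*

(b) *There is a bounded measurable family of skew-symmetric maps $K(\omega)$ on $\mathbb E$ such that $KA_\omega-A_\omega K+P^\perp\ge cI$ on $\mathbb E$.*

*Proof.* (a) We have $LP=0$ because $Q$ vanishes on equilibria, and $PL=0$ because $PQ=0$. So neither side changes if we subtract an element of $\mathcal N$ from $G$. We may thus assume $G=(0,\phi\mu)$ with $\int\phi\mu=0$. By (6),
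$$
\langle LG,G\rangle=-\frac{\rho_*}{n_*}\int|\nabla_v\phi|^2\mu .
$$
The Gaussian Poincaré inequality $\int\phi^2\mu\le\int|\nabla_v\phi|^2\mu$ bounds this by $-c|G|_+^2$, and $|P^\perp G|_+\le C|G|_+$.

(b) No eigenvector of $A_\omega$ lies in $\mathcal N$. Indeed, suppose $\dot U=(y,h)\in\mathcal N$ and $A_\omega\dot U=\lambda\dot U$. Since $A_j\mathcal N\subset\mathbb E$, we get $(v\cdot\omega-\lambda)h=0$. Thus $h=0$, so $\dot n$, $\dot u$ and $\dot\theta$ vanish. The momentum component now reads $\dot\rho\,\omega=0$, so $\dot U=0$.

Let $\pi_\lambda$ be the spectral projections of the symmetric map $A_\omega$. Then
$$
K=\sum_{\lambda\ne\lambda'}\frac{\pi_\lambda P^\perp\pi_{\lambda'}}{\lambda-\lambda'}
\quad\text{is skew, and}\quad
KA_\omega-A_\omega K+P^\perp=\sum_\lambda\pi_\lambda P^\perp\pi_\lambda>0 .
$$
In orthonormal coordinates, the same matrix $K$ works for all nearby $(\omega,\rho_*,n_*)$. A finite covering gives a piecewise constant $K$ and uniform constants. ∎

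## 4. The perturbation equation and the entropy

Write $\|\cdot\|_k$, $\|\cdot\|_{k,+}$ and $\|\cdot\|_{k,-}$ for the $H^k(\Omega)$ norms with values in $\mathbb H$, $\mathbb V$ and $\mathbb V'$. We omit $k=0$, and $(\cdot,\cdot)=\int_\Omega\langle\cdot,\cdot\rangle\,dx$. For a time interval $I$, let
$$
\mathcal C_k=C(I;H^k(\Omega;\mathbb H))\cap L^2(I;H^k(\Omega;\mathbb V)),\qquad
[G]_k^2=\sup_I\|G\|_k^2+\int_I\|G\|_{k,+}^2\,dt .
$$
From now on $\delta$ is a small constant and $\varepsilon\le\delta$. The constants $c,C$ do not depend on $\delta$, $\varepsilon$ or time.

### An approximate solution

With $z=(v-\bar u)/\sqrt{\bar\theta}$, the relations (5) give
$$
(\partial_t+v\cdot\nabla)\bar M=\Big(\bar u_1'\phi_2+\frac{\bar\theta'}{2\sqrt{\bar\theta}}\phi_3\Big)\bar M,\qquad
\phi_2=z_1^2-\tfrac13|z|^2,\quad\phi_3=z_1(|z|^2-5).
$$
For $k=2,3$ we have
$$
\mathcal L_{\bar u,\bar\theta}(\phi_k\bar M)=(\Delta_z\phi_k-z\cdot\nabla_z\phi_k)\bar M=-k\phi_k\bar M,
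$$
and $\phi_k\bar M$ has zero mass, momentum and energy. Define
$$
\bar Z=\Big(0,\ -\frac1{\bar\rho}\Big(\frac{\bar u_1'}2\phi_2+\frac{\bar\theta'}{6\sqrt{\bar\theta}}\phi_3\Big)\bar M\Big),\qquad
\bar U=(\bar b,\bar f)=(\bar b,\bar M)+\bar Z,\qquad \bar W=P\bar U .
$$
Then $\bar U=\mathcal M(\bar W)+\bar Z$ and
$$
\bar U_t+\partial_jF_j(\bar U)=Q(\bar U)+r,\qquad r=\bar Z_t+A_1\partial_1\bar Z .
$$
Since $\bar Z$ is $B'$ times a smooth $\mathbb V$-valued function of $B$, it has the form $\partial_1\Phi(B)$. Lemma 1 therefore yields
$$
\|\bar Z\|_3\le C\varepsilon,\qquad \sup_x|\bar Z|_++\|\partial_1\bar Z\|_{L^1(\mathbb R;\mathbb V)}+\|r\|_3\le Ca.\tag{11}
$$

### The perturbation

Let $Y=(y,h)=U-\bar U$. By (10), equation (8) is equivalent to
$$
Y_t+A_j(b)\partial_jY=Q(U)-Q(\bar U)-\big(A_1(b)-A_1(\bar b)\big)\partial_1\bar U-r
=LY+N(\xi)Y-r .\tag{12}
$$
Here $\xi=(y,\bar W-U_*,\partial_1\bar W)$ takes values in a finite-dimensional space. The operator $N(\xi):\mathbb V\to\mathbb V'$ is smooth in $\xi$, and $N(0)=0$.

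**Lemma 3.** *Let $\|y\|_3\le\delta$. Let $\Phi(\xi)$ be a smooth family of bounded operators between two Hilbert spaces, with $\Phi(0)=0$. Then $|\Phi(\xi)|\le C\delta$, and for $|\alpha|\le3$,*
$$
\|[\partial^\alpha,\Phi(\xi)]G\|_{L^2}\le C(\|\nabla y\|_2+a)\,\|G\|_{H^2}.
$$
*In particular $\|\Phi(\xi)G\|_{H^k}\le C\delta\|G\|_{H^k}$ for $k=2,3$.*

*Proof.* Sobolev embedding gives $|\xi|+|\nabla y|\le C\delta$. The chain rule and Lemma 1 then give
$$
|\nabla^k\Phi(\xi)|\le Ca+C\sum_{i=1}^k|\nabla^iy|\qquad(1\le k\le3).
$$
For $i\ge1$ and $i+l\le3$, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ bound the $L^2$ norm of $|\nabla^iy||\nabla^lG|$ by $C\|\nabla y\|_2\|G\|_{H^2}$. Apply Leibniz's rule. ∎

The gas components of $L$ and $N$ are bounded on $\mathbb H$. So a solution of (12) with $\|Y\|_3\le\delta$ satisfies
$$
\|y_t\|_2\le C\delta.\tag{13}
$$

**Lemma 4.** *Let $b=\bar b+y$ with $\|y\|_3\le\delta$ and $\|y_t\|_2\le m$. Suppose $G\in\mathcal C_0$ solves*
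$$
G_t+A_j(b)\partial_jG=LG+s,\qquad s\in L^2(I\times\Omega;\mathbb V').\tag{14}
$$
*Then $(S(b)G,G)$ is absolutely continuous and*
$$
\frac12\frac d{dt}(S(b)G,G)+c\|P^\perp G\|_+^2\le C\|s\|_-\|G\|_++C(\delta+m)\|G\|^2 .
$$

*Proof.* By symmetry,
$$
\frac d{dt}(SG,G)=2(LG+s,SG)+\big(\{S_t+\partial_j(SA_j(b))\}G,G\big).
$$
To justify this, mollify in $x$. The kinetic transport commutes with the mollifier, and Friedrichs' commutator lemma applies to the Lipschitz gas block.

The operator in braces is $O(\delta+m)$, and $S-I=O(\delta)$. Both act only on the gas component. Now use Lemma 2(a). ∎

### The entropy of the mixture

Put $\mathcal F_j(W)=PF_j(\mathcal M(W))$. The system $W_t+\partial_j\mathcal F_j(W)=0$ is the Euler system of a two-component monatomic gas. With $p=R\tilde\theta$ and $\tilde D=\partial_t+\tilde u\cdot\nabla$, it reads
$$
\tilde D\log\rho=\tilde D\log n=\tfrac32\tilde D\log\tilde\theta=-\operatorname{div}\tilde u,\qquad R\tilde D\tilde u=-\nabla p .\tag{15}
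$$
Let $w=W-\bar W$, $\psi=\tilde u-\bar u$ and $\Psi(s)=s-1-\log s$. For $\varrho\in\{\rho,n\}$ define
$$
\eta_\varrho=\bar\theta\varrho\Big[\Psi\Big(\frac{\bar\varrho}{\varrho}\Big)+\frac32\Psi\Big(\frac{\tilde\theta}{\bar\theta}\Big)\Big],\qquad
\eta(W,\bar W)=\tfrac12R|\psi|^2+\eta_\rho+\eta_n,\qquad \zeta=\nabla_W\eta\in\mathcal N .
$$
Near $U_*$ we have $\eta\simeq|w|^2$, and $\zeta=0$ when $w=0$. At $W=\bar W=U_*$, the Hessian of $\eta$ in $W$ in the direction $\dot U\in\mathcal N$ is
$$
\frac{\dot\rho^2}{\rho_*}+\frac{\dot n^2}{n_*}+(\rho_*+n_*)\Big(|\dot u|^2+\frac32\dot\theta^2\Big)=|\dot U|^2.\tag{16}
$$

**Lemma 5.** *For every $C^1$ function $W$ with values near $U_*$,*
$$
\partial_t\eta+\operatorname{div}q\le\langle\zeta,\,W_t+\partial_j\mathcal F_j(W)\rangle,
$$
*where $\bar p=(\bar\rho+\bar n)\bar\theta$ and $q=\tilde u\eta+(p-\bar p)\psi=O(|w|^2)$.*

*Proof.* By the chain rule, $W_t$ cancels from the difference of the two sides. We may therefore compute, at any given point, as if (15) held.

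Put $\sigma_\varrho=\log(\bar\varrho/\varrho)+\frac32\log(\tilde\theta/\bar\theta)$ and $\Sigma=\frac52R+\rho\sigma_\rho+n\sigma_n$. Then
$$
\eta_\rho+\eta_n=\tfrac32p-\bar\theta\Sigma+\bar p .
$$
Write $\mathsf T\phi=\phi_t+\operatorname{div}(\phi\tilde u)$. Since $\bar\varrho\bar\theta^{-3/2}$ is constant, $\tilde D\sigma_\varrho=0$ and hence $\mathsf T\Sigma=0$. From (5) and (15),
$$
\begin{aligned}
\mathsf T(\tfrac12R|\psi|^2)&=-\psi\cdot\nabla p+\tfrac52R\psi_1\bar\theta'-R\psi_1^2\bar u_1',\\
\mathsf T(\tfrac32p)&=-p\operatorname{div}\psi-p\bar u_1',\\
\mathsf T(-\bar\theta\Sigma)&=\Sigma\big(\tfrac23\bar\theta\bar u_1'-\psi_1\bar\theta'\big),\\
\mathsf T\bar p&=\operatorname{div}(\bar p\psi)-\tfrac23\bar p\bar u_1'.
\end{aligned}
$$
Adding these gives
$$
\partial_t\eta+\operatorname{div}q=-\sum_{\varrho}\Big[\bar u_1'\big(\varrho\psi_1^2+\tfrac23\eta_\varrho\big)+\bar\theta'\varrho\psi_1\sigma_\varrho\Big].
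$$
Near $s=1$ we have $\log^2s\le4\Psi(s)$. By Cauchy–Schwarz,
$$
\varrho\bar\theta\sigma_\varrho^2\le\tfrac52\varrho\bar\theta\big(\log^2(\bar\varrho/\varrho)+\tfrac32\log^2(\tilde\theta/\bar\theta)\big)\le10\eta_\varrho .
$$
The last relation in (5) now yields
$$
|\bar\theta'\varrho\psi_1\sigma_\varrho|\le\bar u_1'\big(\varrho\psi_1^2+\tfrac1{15}\varrho\bar\theta\sigma_\varrho^2\big)\le\bar u_1'\big(\varrho\psi_1^2+\tfrac23\eta_\varrho\big).
$$
So each bracket is nonnegative. ∎

## 5. The a priori estimate

Let $Y\in\mathcal C_3$ solve (12) on $[0,T]$ with $\|Y\|_3\le\delta$. Let $Z=U-\mathcal M(W)$ be the distance from equilibrium, and write
$$
Y=w+\gamma+g,\qquad w=PY,\qquad \gamma=\mathcal M(W)-\mathcal M(\bar W)-w,\qquad g=Z-\bar Z .
$$
Then $Pg=P\gamma=0$.

Both $\gamma$ and $\zeta-w$ are smooth functions of $(w,\bar W)$ that vanish when $w=0$. Their $w$-derivatives vanish at $(0,U_*)$, by $\mathcal M'(U_*)=I$ and (16). Hence, for $\partial=\partial_t$ or $\partial_j$,
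$$
|\gamma|_+\le C\delta|w|,\qquad |\partial\gamma|_++|\partial(\zeta-w)|\le C\delta|\partial w|+Ca|w|.\tag{17}
$$

Put $g_0=g$ and $g_\alpha=P^\perp\partial^\alpha Y$ for $\alpha\ne0$. The direct dissipation, the full dissipation and the size of the errors are
$$
D_0=\sum_{|\alpha|\le3}\|g_\alpha\|_+^2,\qquad D=\|g\|_+^2+\|\nabla Y\|_{2,+}^2,\qquad e=\delta D^{1/2}+a .
$$

**Proposition 6.** *If $\delta$ is small, then*
$$
\sup_{[0,T]}\|Y\|_3^2+\int_0^TD\,dt\le C\big(\|Y(0)\|_3^2+\mathcal A\big),\qquad
\mathcal A=\int_0^\infty a^2dt+\Big(\int_0^\infty a^{4/3}dt\Big)^{3/2}.
$$

*Proof.* We first show that for $|\alpha|\le3$,
$$
(\partial_t+A_j(b)\partial_j)\partial^\alpha Y=Lg_\alpha+\mathcal R_\alpha,\qquad\|\mathcal R_\alpha\|_-\le Ce.\tag{18}
$$
For $\alpha=0$, use (10) and $Q\circ\mathcal M=0$ to write
$$
Q(U)-Q(\bar U)=\Lambda(b,\mathcal M(W))\,g+\big[\Lambda(b,\mathcal M(W))-\Lambda(\bar b,\mathcal M(\bar W))\big]\bar Z .
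$$
Then (11) and (12) give $|\mathcal R_0|_-\le C(\delta|g|_++a|Y|+|r|)$, as required.

For $\alpha\ne0$,
$$
\mathcal R_\alpha=N\partial^\alpha Y+[\partial^\alpha,N]Y-[\partial^\alpha,A_j(b)-A_j]\partial_jY-\partial^\alpha r .
$$
By Lemma 3 and (11),
$$
\|\mathcal R_\alpha\|_-\le C\delta D^{1/2}+C(\|\nabla y\|_2+a)\|Y\|_{3,+}+Ca .
$$
Here $\|\nabla y\|_2\le C\min(\delta,D^{1/2})$. Also $\|Y\|_{3,+}\le C(\delta+D^{1/2})$, because $|Y|_+\le|g|_++C|w|$. Since $a\le\delta$, this proves (18).

For $|\alpha|\le2$, (18) remains true with $A_j$ in place of $A_j(b)$, since the difference has norm at most $C\delta D^{1/2}$. Applying $P$ when $\alpha=0$ gives $\|w_t\|\le C(D^{1/2}+a)$. So by (17),
$$
\|\gamma_t\|+\|\nabla\gamma\|+\|\nabla(\zeta-w)\|\le Ce.\tag{19}
$$

**Step 1: order zero.** Write $F_j(U)-F_j(\mathcal M(W))=\tilde A_jZ$, where $\tilde A_j$ is the average of $A_j(\cdot)$ along the segment. The difference $\tilde A_j-A_j$ is $O(\delta)$ and acts only on the gas component, which is zero for $\bar Z$. Applying $P$ to (8) therefore gives
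$$
W_t+\partial_j\mathcal F_j(W)=-P\partial_j(\tilde A_jg)-PA_1\partial_1\bar Z .
$$
The function $W$ is $C^1$, because $w\in C_tH^3\cap C^1_tH^2$. Integrate Lemma 5 over $\Omega$ and use (19):
$$
\frac d{dt}\int\eta\,dx\le(\partial_j\zeta,\tilde A_jg)-(\zeta,A_1\partial_1\bar Z)
\le(\partial_jw,A_jg)+CeD^{1/2}+Ca\|Y\|^{1/2}D^{1/4}.
$$
For the last term we used $|\zeta|\le C|w|$, the $L^1$ bound in (11), and
$$
\int_{\mathbb T^2}\sup_{x_1}|w|\,dx_2dx_3\le C\|w\|^{1/2}\|\partial_1w\|^{1/2}.
$$

Next, $(w_t,g)=0$ by orthogonality and $(A_j\partial_jg,g)=0$ by symmetry. So (18), (19) and Lemma 2(a) give
$$
\frac12\frac d{dt}\|g\|^2=(Y_t-\gamma_t,g)\le-(\partial_jw,A_jg)-c\|g\|_+^2+CeD^{1/2}.
$$
The two terms $(\partial_jw,A_jg)$ cancel in the sum. Thus $\mathcal E_0=\int\eta\,dx+\frac12\|g\|^2\simeq\|Y\|^2$ satisfies
$$
\frac d{dt}\mathcal E_0+c\|g\|_+^2\le CeD^{1/2}+Ca\|Y\|^{1/2}D^{1/4}.\tag{20}
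$$

**Step 2: derivatives.** Let
$$
\mathcal E_1=\frac12\sum_{1\le|\alpha|\le3}(S(b)\partial^\alpha Y,\partial^\alpha Y)\simeq\|\nabla Y\|_2^2 .
$$
For $\alpha\ne0$ we have $Lg_\alpha=L\partial^\alpha Y$. So Lemma 4 applies to (18), with $m=C\delta$ by (13). It gives
$$
\frac d{dt}\mathcal E_1+c\sum_{1\le|\alpha|\le3}\|g_\alpha\|_+^2\le CeD^{1/2}.\tag{21}
$$

**Step 3: the missing gradient.** The function $G=\Pi Y$ solves $G_t+\Pi A_j\partial_jG=\mathcal R$, where
$$
\mathcal R=\Pi(Y_t+A_j\partial_jY)-\Pi A_j(I-\Pi)P^\perp\partial_jY .
$$
Since $\Pi$ is bounded from $\mathbb V'$ to $\mathbb V$, (18) with $|\alpha|\le2$ gives $\|\mathcal R\|_2^2\le C(D_0+e^2)$.

Take the Fourier transform on $\Omega$, with frequency $k=|k|\omega$. Then $\hat G_t+i|k|A_\omega\hat G=\hat{\mathcal R}$. With $K=K(\omega)$ from Lemma 2(b), the map $iK$ is Hermitian and
$$
\frac d{dt}\langle iK\hat G,\hat G\rangle=|k|\big\langle(KA_\omega-A_\omega K)\hat G,\hat G\big\rangle+2\operatorname{Re}\langle iK\hat{\mathcal R},\hat G\rangle .
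$$
Define, with $dk$ the Plancherel measure,
$$
\mathcal K=-\int(1+|k|^2)^2|k|\,\langle iK\hat G,\hat G\rangle\,dk .
$$
Then $|\mathcal K|\le C\|Y\|_3^2$. Lemma 2(b) and Young's inequality give
$$
\frac d{dt}\mathcal K+c\|\nabla G\|_2^2\le C\|P^\perp\nabla G\|_2^2+C\|\mathcal R\|_2^2 .
$$
Now $P^\perp G=\Pi P^\perp Y$ and $PG=PY$, so $\|P^\perp\nabla G\|_2^2\le CD_0$ and $D\le C(D_0+\|\nabla G\|_2^2)$. Therefore
$$
\frac d{dt}\mathcal K+cD\le C(D_0+e^2).\tag{22}
$$

**Conclusion.** Fix $\kappa>0$ so small that $\mathcal E=\mathcal E_0+\mathcal E_1+\kappa\mathcal K\simeq\|Y\|_3^2$ and that (20) and (21) absorb the term $C\kappa D_0$ from (22). Then take $\delta$ small. Young's inequality gives
$$
\frac d{dt}\mathcal E+cD\le Ca^2+Ca^{4/3}\|Y\|^{2/3}.
$$
Integrate in time. The last term contributes at most $C(\sup\|Y\|^2)^{1/3}\int_0^\infty a^{4/3}dt$, and one more use of Young's inequality finishes the proof. ∎

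## 6. Local existence, uniqueness and positivity

We use two classical linear results on a bounded time interval $I$.

**(H)** (Kato [5].) Let $S_0,\dots,S_3$ be bounded symmetric matrix functions with $S_0\ge c>0$ and $\nabla_{t,x}S_i\in L^\infty(I;H^2)$. For data in $H^3$ and $s\in L^2(I;H^3)$, the system $S_0y_t+S_j\partial_jy=s$ has a solution in $C(I;H^3)$. The result passes from $\mathbb R^3$ to $\Omega$ by finite speed of propagation.

**(P)** (Lions [6, Chapter 3].) Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Hilbert triple. Let $\mathcal O:\mathcal V\to\mathcal V'$ be bounded, with $\langle\mathcal Oh,h\rangle\le-c|h|_{\mathcal V}^2+C|h|_{\mathcal H}^2$. For data in $\mathcal H$ and $s\in L^2(I;\mathcal V')$, the equation $h_t=\mathcal Oh+s$ has a solution in $L^2(I;\mathcal V)\cap H^1(I;\mathcal V')$. Every function in this class lies in $C(I;\mathcal H)$ and satisfies $\frac d{dt}|h|_{\mathcal H}^2=2\langle h_t,h\rangle$.

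**Proposition 7.** *There is $c_0\in(0,\frac12)$ such that the following hold for small $\delta$.*

(a) *If $\|Y(t_0)\|_3+\varepsilon\le c_0\delta$, then (12) has a solution $Y\in\mathcal C_3$ on $[t_0,t_0+1]$ with $[Y]_3\le\delta$.*

(b) *A solution $Y\in\mathcal C_3$ with $\sup\|Y\|_3\le\delta/2$ is the only distributional solution in $C(I;H^3(\Omega;\mathbb H))$ with its initial value.*

(c) *For such a solution, $f$ stays nonnegative if it is so initially.*

*Proof.* **The linear problem.** Let $|I|\le1$ and let $b$ be as in Lemma 4 with $m=1$. Lemmas 3 and 4, the bound $|G|_+\le|P^\perp G|_++C|G|$ and Gronwall's inequality show that solutions of (14) in $\mathcal C_k$ satisfy
$$
[G]_k\le C\|G(t_0)\|_k+C\Big(\int_I\|s\|_{k,-}^2\,dt\Big)^{1/2},\qquad k=0,3.\tag{23}
$$

A solution in $\mathcal C_3$ exists whenever the right side is finite for $k=3$. Indeed, $L$ differs from $\operatorname{diag}(0,\rho_*\mathcal L_{0,1})$ by an operator bounded on $\mathbb H$. By Picard iteration it suffices to solve the decoupled system.

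The gas part is covered by (H). For the kinetic part, first restrict the $x$-frequencies of the data and source to a ball and apply (P). Since $v\cdot\nabla$ is skew, the $H^3$ energy estimate does not depend on the ball. The solutions therefore converge in $\mathcal C_3$ as the ball grows.

**(a)** The set
$$
\mathcal B=\{Y:\ [Y]_3\le\delta,\ \sup_I\|y_t\|_2\le1\},
$$
with essential suprema and no continuity required, is complete for $[\cdot]_0$ by weak lower semicontinuity.

For $Y\in\mathcal B$, let $\mathcal TY$ solve (14) with $b=\bar b+y$, $s=N(\xi)Y-r$ and the given initial value. By (11), (23) and Lemma 3,
$$
[\mathcal TY]_3\le C(c_0\delta+\delta^2)\le\delta
$$
if $c_0$ and $\delta$ are small. As in (13), the time derivative of the gas component of $\mathcal TY$ is $O(\delta)$ in $H^2$. So $\mathcal T$ maps $\mathcal B$ to itself.

The difference $\mathcal TY^1-\mathcal TY^2$ solves (14) with $b=b^1$, zero initial value, and
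$$
s=N(\xi^1)(Y^1-Y^2)+\big(N(\xi^1)-N(\xi^2)\big)Y^2-\big(A_j(b^1)-A_j(b^2)\big)\partial_j\mathcal TY^2 .
$$
By Sobolev embedding,
$$
\|s\|_-\le C\delta\|Y^1-Y^2\|_++C\big(\|Y^2\|_{2,+}+\|\mathcal TY^2\|_3\big)\|Y^1-Y^2\|.
$$
Hence (23) gives
$$
[\mathcal TY^1-\mathcal TY^2]_0\le C\delta\,[Y^1-Y^2]_0 .\tag{24}
$$
So $\mathcal T$ is a contraction. Its fixed point solves (12) and lies in $\mathcal C_3$.

**(b)** Let $Y^1=(y^1,h^1)$ be another solution, equal to $Y$ at a time $t_0$. By continuity it suffices to prove equality on a short interval after $t_0$. On such an interval $\|Y^1\|_3\le\delta$, $\|y^1_t\|_2\le1$ and $[Y]_3\le\delta$. The proof of (24), with $Y^2=Y$, then gives $Y^1=Y$ as soon as we know that $h^1\in L^2_{t,x}X_1$.

To check this, write
$$
h^1_t=\rho^1\mathcal L_{u^1,\theta^1}h^1+s,\qquad
s=(\rho^1\mathcal L_{u^1,\theta^1}-\bar\rho\mathcal L_{\bar u,\bar\theta})\bar f-v\cdot\nabla h^1-r\in L^2_{t,x}X_{-1},
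$$
where $r$ is identified with its kinetic component. Let $h_d$ be the $X$-orthogonal projection of $h^1$ onto $\{\phi\mu:\deg\phi\le d\}$. The formal adjoint $\theta\Delta_v-(v-u)\cdot\nabla_v$ of $\mathcal L_{u,\theta}$ preserves polynomials of degree at most $d$. So testing with the polynomial $h_d/\mu$ gives
$$
\frac12\frac d{dt}\int|h_d|_X^2\,dx=\int\big\langle\rho^1\mathcal L_{u^1,\theta^1}h_d+s,\,h_d\big\rangle_X\,dx .
$$
By (7), $h_d$ is bounded in $L^2_{t,x}X_1$ uniformly in $d$. Let $d\to\infty$.

**(c)** Let $\chi=e^{-|x_1|}$ and $f_-=\max(-f,0)$. For the measure $\chi\,dx\,dt$ we have $f,\nabla f\in L^2X_1$ and $f_t\in L^2X_{-1}$. We may therefore test the kinetic equation with $-\chi f_-/\mu$. By (7) and the boundedness of $v_1:X_1\to X$,
$$
\frac12\frac d{dt}\int\chi|f_-|_X^2
=\int\chi\rho\langle\mathcal L_{u,\theta}f_-,f_-\rangle_X+\frac12\int\chi'\langle v_1f_-,f_-\rangle_X
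\le C\int\chi|f_-|_X^2 .
$$
Gronwall's inequality gives $f_-=0$. ∎

## 7. Proof of the theorem

**Global existence.** Fix $\delta$ as in Propositions 6 and 7. The change of variables $b\leftrightarrow(\rho,u,\theta)$ is smooth, so by Lemma 3 the two gas perturbations have comparable $H^3$ norms when either is small. Together with (11), this gives
$$
\|Y\|_3^2\le C(\mathcal I+\varepsilon^2),\qquad \mathcal I\le C(\|Y\|_3^2+\varepsilon^2).
$$
Since $\int_0^\infty a^2=\varepsilon$ and $\int_0^\infty a^{4/3}=3\varepsilon^{1/3}$, we have $\mathcal A\le C\varepsilon^{1/2}$.

Choose $\varepsilon_0$ so small that the bound in Proposition 6 implies $\|Y\|_3+\varepsilon\le c_0\delta$. Proposition 7(a) gives a solution on $[0,1]$ with $\|Y\|_3\le\delta$. If such a solution exists on $[0,T]$, then Propositions 6 and 7(a) extend it to $[0,T+1]$ with the same bound. So it is global, $D\in L^1(0,\infty)$, and
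$$
\sup_{t\ge0}\mathcal I(t)\le C\big(\mathcal I(0)+\varepsilon^2+\mathcal A\big)\le C\big(\mathcal I(0)+\varepsilon^{1/2}\big).\tag{25}
$$
Proposition 7(b) and (c) give uniqueness and $f\ge0$.

The solution is strong. The gas variables are $C^1$ by their equations. For fixed $x$, the kinetic equation is a heat equation in $(t,v)$,
$$
f_t-\rho\theta\Delta_vf=\rho\operatorname{div}_v((v-u)f)-v\cdot\nabla f,
$$
whose right side is square integrable in $v$, locally in $(t,x)$. Hence $f_t$ and $\nabla_v^2f$ are locally square integrable for $t>0$, and the equation holds almost everywhere.

**Convergence.** The nonnegative function $\mathcal E_1\le CD$ is integrable. By (21), its derivative is bounded above by the integrable function $C(D+a^2)$. So $\|\nabla Y\|_2^2\simeq\mathcal E_1\to0$. Then
$$
\sup_x|Y|^2\le C\sup_{x_1}\|Y(x_1,\cdot)\|^2_{H^2(\mathbb T^2;\mathbb H)}\le C\|Y\|_2\|\partial_1Y\|_2\to0 .
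$$
Since $\sup_x|\bar Z|\le Ca\to0$, this proves (4). At this point Theorem 1.1 of [10] is proved in full.

**The exponent in (3).** In the original variables, let $\tau=\varepsilon^{-2}$ and
$$
B^\sharp(t,x_1)=B(t+\tau,\,x_1+B_+\tau).
$$
This solves Burgers' equation with the same end states. The wave built from it satisfies (2), (5) and Lemma 1, with $a(t+\tau)\le(t+\tau)^{-1}$ in place of $a(t)$. So the whole argument applies to this wave, now with
$$
\mathcal A\le C(\tau^{-1}+\tau^{-1/2})\le C\varepsilon .
$$

It remains to compare the two waves. The derivative $\partial_sB(t+s,x_1+B_+s)=(B_+-B)B'$ has $L^1(\mathbb R)$ norm at most $C\varepsilon^2$. Integrating over $0\le s\le\tau$ gives $\|B^\sharp-B\|_{L^1}\le C$. Since $|B^\sharp-B|\le C\varepsilon$, we get $\|B^\sharp-B\|_{L^2}^2\le C\varepsilon$.

By Lemma 1, the gradient of each wave is $O(\varepsilon)$ in $H^2$. So the two waves, and their Maxwellians, differ by at most $C\varepsilon$ in squared $H^3$ norm, uniformly in time. After decreasing $\varepsilon_0$, the given data are therefore also a small perturbation of the shifted wave. By uniqueness, both constructions give the same solution. The first inequality in (25), applied to the shifted wave, and the triangle inequality give (3). ∎
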